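# A short proof of the Mohammadian–Tayfeh-Rezaie theorem on diamond-free strongly regular graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A graph is *diamond-free* if it has no induced $K_4$ minus an edge. Let $G$ be a diamond-free strongly regular graph with parameters
$$(\nu,k,\lambda,\mu)=\big((n^2+3n-2)^2,\ n(n^2+3n-1),\ 2,\ n(n+1)\big),\qquad n\in\mathbb Z.$$
As in [MT], we use the convention $0<\mu<k<\nu-1$. Consider the following condition.

**(C)** For any two non-adjacent vertices $u,v$, some vertex is adjacent to none of $u$, $v$ and their common neighbours.

**Theorem** (Mohammadian and Tayfeh-Rezaie [MT]). *If $G$ satisfies (C), then $n\in\{-2,2,3,10\}$.*

**Previous work.** Bondarenko and Radchenko [BR] settled the analogous family with $\lambda=1$. The only earlier proof of the Theorem that I know is that of [MT], which follows their strategy. It constructs an automorphism of order 3 at each vertex, deduces that $\nu$ is a power of 2, and applies a Diophantine result of Beukers [B].

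**What is new.** I keep this strategy but replace its three longest arguments.

- [MT, Lemma 2] uses five combinatorial steps and a system of counting equations to complete a triple of vertices to a four-point "line". Here the fourth point is written down as a vector, and a short criterion shows that it is a vertex (Lemmas 1 and 2).
- The seven-case comparison of automorphisms in [MT, Lemma 6] becomes a parity argument (Lemma 4).
- [MT, Lemma 9] uses an orbit analysis and an imported bound on the fixed points of automorphisms. Three lines of algebra replace both (Lemma 5).

A congruence modulo 257 also replaces the appeal to [B], so the proof uses only textbook facts.

Some ideas are borrowed, though everything is proved here. Identity (1) and the dimension bound in Lemma 1 adapt ideas of [BR]. Equation (2), and the ideas of Steps 1 and 2 of Lemma 3, come from [MT].

An appendix, which the proof does not use, shows that (C) holds automatically for $n\ge 8$. It was conjectured in [MT] that (C) always holds.

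**First reductions.** We have $k\le0$ for $n\le-4$ and $n=0$. Also $\mu=0$ for $n=-1$, and $k=\nu-1$ for $n=-3,1$. So we may assume $n\ge3$, and must show that $n\in\{3,10\}$.

Since $G$ is diamond-free and $\lambda=2$, each edge lies in a unique 4-clique, and a vertex outside a 4-clique has at most one neighbour in it. Thus each neighbourhood $N(u)$ is a disjoint union of $k/3$ triangles, the *triangles at $u$*. Let $D(u)$ be the set of vertices distinct from and non-adjacent to $u$.

## 2. Vertices as vectors

Put
$$M=n^2+3n-2,\qquad c=n/M,\qquad d=(n-2)(n+1).$$
The adjacency matrix $A$ has eigenvalues $k=n(M+1)$, $n$ and $n-M$. Hence $\Gamma=nI-A+cJ$ satisfies $\Gamma\mathbf 1=0$ and $\Gamma^2=M\Gamma$, and has rank $\operatorname{tr}\Gamma/M=k$. We identify the vertices with vectors spanning $\mathbb R^k$ whose Gram matrix is $\Gamma$. Summing over all vertices $w$, we have
$$\sum_w w=0,\qquad \sum_w\langle z,w\rangle^2=M|z|^2\quad(z\in\mathbb R^k).$$
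For $z\in\mathbb R^k$ and a vertex $w$, put $g_z(w)=c-\langle z,w\rangle$. If $z$ is a vertex, then $g_z(w)$ equals $-n$ for $w=z$, $1$ for $w\sim z$, and $0$ otherwise.

**Lemma 1.** *If $|z|^2=n+c$ and all values of $g_z$ are integers at most $1$, then $z$ is a vertex.*

*Proof.* The two identities above give $\sum g_z=k-n$ and $\sum g_z^2=k+n^2$. So $\sum g_z(g_z-1)=n(n+1)$.

Project the vertices with $g_z=1$ onto $z^\perp\cong\mathbb R^{k-1}$. Any two of the projections have inner product at most
$$c-\frac{(1-c)^2}{n+c}=\frac{c(n+2)-1}{n+c}<0.$$
There are therefore at most $k$ of them. Indeed, any $k+1$ would be affinely dependent, giving two equal positive combinations with disjoint supports, and hence a vector of negative squared length.

It follows that the negative values $-j_1,-j_2,\dots$ of $g_z$ satisfy $\sum j_i\le n$. Since $\sum j_i(j_i+1)=n(n+1)$, some $j_i$ equals $n$. The corresponding vertex $w$ has $\langle z,w\rangle=|z|^2=|w|^2$, so $z=w$. ∎

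Fix a vertex $u$. For $v\in D(u)$, the set $P_v=N(u)\cap N(v)$ consists of one point from each of $\mu$ triangles at $u$. Let $T_v$ be the union of these triangles. Then
$$d\,v+\mu u+\sum_{x\in T_v}x+(n-2)\sum_{x\in P_v}x=0. \tag{1}$$
To see this, call the left side $h$. Its coefficients sum to $(n+1)M=\mu/c$, so
$$\mu-\langle h,w\rangle=\begin{cases}-n\mu+3\mu+(n-2)\mu & w=u,\\ -nd+\mu+(n-2)\mu & w=v,\\ d+\mu+(2-n)-n(n-2) & w\in P_v,\\ \mu+(2-n)+(n-2) & w\in T_v\setminus P_v.\end{cases}$$
Each entry equals $\mu$. Thus $h$ is orthogonal to all its summands, and $h=0$.

For $w\in D(u)$, put $p(v,w)=|P_v\cap P_w|$ and $t(v,w)=|T_v\cap P_w|$. The latter is the number of triangles common to $T_v$ and $T_w$. The inner product of (1) with $w$ gives
$$t(v,w)+(n-2)\,p(v,w)+d\,g_v(w)=\mu. \tag{2}$$

## 3. Lines

From now on assume (C).

**Lemma 2.** *For each $v\in D(u)$ there are $a,b\in D(u)$ such that $P_v,P_a,P_b$ partition $T_v$. If $w\in D(u)$ and $r=g_v(w)+g_a(w)+g_b(w)$, then*
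$$t(v,w)=3n-(n-2)r,\qquad p(x,w)=n+r-(n+1)g_x(w)\quad(x=v,a,b). \tag{3}$$

*Proof.* Condition (C) gives $a\in D(u)$ with $g_v(a)=p(v,a)=0$. By (2), $T_a=T_v$.

Put $T_b=T_v$ and $P_b=T_v\setminus(P_v\cup P_a)$, and define a *vector* $b$ by writing (1) with $b$ in place of $v$. Then (2) holds for $b$ too. Some automorphism of the graph induced on $\{u\}\cup N(u)$ preserves each triangle at $u$ and takes $P_v$ to $P_b$. Hence $|b|=|v|$, and on $\{u\}\cup N(u)$ the function $g_b$ is the indicator of $P_b$.

Let $w\in D(u)$, and add the equations (2) for $v,a,b$. The three values of $p$ sum to $t=t(v,w)$, so $(n+1)t+dr=3\mu$. This is the first formula in (3), and substituting it into (2) gives the second.

The case $x=v$ shows that $r$, and hence $g_b(w)$, is an integer. The case $x=b$ gives
$$n\,g_b(w)\le n+g_v(w)+g_a(w)<2n,$$
so $g_b(w)\le1$. By Lemma 1, $b$ is a vertex. ∎

Let $L=\{u,v,a,b\}$. For $w\in\{v,a,b\}$ we have $t(v,w)=\mu$, so $r=-n$. Thus $L$ is independent.

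For any other $w\in D(u)$, the number $r$ counts the neighbours of $w$ in $L$. If $r=3$, then $v\sim w$ and $p(v,w)=2$, so $u$ has two neighbours in the 4-clique containing $v,w$, which is impossible. A neighbour of $u$ is adjacent to at most one of $v,a,b$. So no vertex has three neighbours in $L$.

If $w\in D(u)\setminus L$ and $w\not\sim v$, then $p(v,w)=n+r\ge n$. Hence $a,b$ are exactly the vertices that form with $u,v$ an independent triple having no common neighbour. The same rule recovers $L$ from any two of its points.

Call these sets $L$ *coclique lines*, and call the 4-cliques *clique lines*. Any two vertices lie on exactly one line, and automorphisms preserve lines. A *triad at $u$* is a coclique line through $u$ with $u$ removed. We have proved the following facts.

- **(F1)** No vertex has three neighbours on a coclique line. A non-collinear independent triple has at least $n$ common neighbours.
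- **(F2)** A triangle and a triad at $u$ are joined either by no edges or by a perfect matching. In the latter case we call them *matched*. Each triad is matched to $\mu$ triangles.
- **(F3)** The edges between two triads at $u$ form an $r$-regular bipartite graph with $r\le2$. The ends of each such edge have $r-1$ common neighbours in $N(u)$.

For (F3), note that $t$ is symmetric and depends only on the two triads, and that it determines $r$ by (3).

## 4. Rotations

A *rotation about $u$* is an automorphism of $G$ that fixes $u$ and acts as a 3-cycle on every triangle and every triad at $u$.

**Lemma 3.** *There are exactly two rotations about $u$, and they are inverse to each other.*

*Proof.* A triple has two cyclic orders, or *orientations*. A matching between two triples makes their orientations correspond.

*Step 1. If two triads are joined by an edge, then all triangles matched to both induce the same correspondence between their orientations.*

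Label such a triangle $\{a_1,a_2,a_3\}$, and label the triads $\{v_i\}$ and $\{w_i\}$ so that $a_i\sim v_i,w_i$. By (F3), either the edges ($r=1$) or the non-edges ($r=2$) between the triads form a perfect matching $v_i\leftrightarrow w_{\pi(i)}$. This matching does not depend on the triangle, so it suffices to show that $\pi$ is even.

If $r=1$, then $\pi$ has no fixed point by (F3), so it is even. Suppose that $r=2$ and $\pi$ is odd, say $\pi=(2\,3)$. Then $v_2\sim w_2$ and $v_3\sim w_3$. Let $\{a_2,v_2,w_2,x\}$ be a 4-clique. At $v_2$, the triangle $\{a_2,w_2,x\}$ is matched to the triad $\{u,v_1,v_3\}$, with $a_2\sim u$ and $w_2\sim v_1$. So $x\sim v_3$, and symmetrically $x\sim w_3$. Also $x\ne a_3$, because $a_3\not\sim v_2$. Thus $\{a_3,v_3,w_3,x\}$ is a 4-clique in which the outside vertex $a_2$ has two neighbours, a contradiction.

*Step 2. All triads matched to two given triangles $\phi,\phi'$ induce the same correspondence between their orientations.*

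The union $W$ of these triads consists of the vertices other than $u$ that have neighbours in both $\phi$ and $\phi'$. Split it as $W_1\cup W_2$ according to the correspondence induced. By Step 1, no edge joins $W_1$ to $W_2$.

Let $x\in W$, and let $y$ be either of its two non-neighbours in $\phi$. The two non-neighbours of $x$ in $\phi'$ are adjacent, so one of them, say $z$, is off the coclique line through $x,y$. By (F1), $x,y,z$ have at least $n$ common neighbours, and these lie in $W$. The two choices of $y$ give disjoint sets, so $x$ has at least $2n$ neighbours in $W$.

If both $W_i$ were non-empty, the difference of their centroids would have squared length at most $\sum_i(n-2n)/|W_i|<0$. So one of them is empty.

*Step 3. Construction of the rotations.*

Any three triangles at $u$ are matched to a common triad. Indeed, choose a point from each. This independent triple has the common neighbour $u$, so by (F1) it has another, which lies in $D(u)$.

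The correspondences of Step 2 are therefore defined for all pairs of triangles, and are transitive. So each orientation of one triangle extends uniquely to orientations of all triangles and triads that are compatible with the matchings. The resulting permutation, fixing $u$, preserves adjacency on all pairs that meet $\{u\}\cup N(u)$. Hence it preserves $p$ and $t$, and by (2) it is an automorphism. Conversely, every rotation defines compatible orientations. ∎

**Lemma 4.** *One can choose a rotation $\sigma_u$ about each vertex $u$ so that $\sigma_u(v)=\sigma_v^{-1}(u)$ for all $u,v$.*

*Proof.* Let $\sigma,\tau$ be rotations about distinct vertices $u,v$. Both $\{\sigma^{\pm1}(v)\}$ and $\{\tau^{\pm1}(u)\}$ consist of the other two points on the line through $u,v$. Say that $\sigma,\tau$ *agree* if $\sigma(v)\ne\tau(u)$, that is, if $\sigma(v)=\tau^{-1}(u)$. Inverting either rotation interchanges agreement and disagreement.

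Call a triple of vertices *good* if its points have pairwise agreeing rotations. Equivalently, any choice of three rotations about its points has an even number of disagreeing pairs. So if three triples in a 4-set are good, the fourth is good too. We show that all triples are good.

(a) *Collinear triples.* On a line $\{1,2,3,4\}$, the rotations inducing $(2\,3\,4)$, $(1\,4\,3)$ and $(1\,2\,4)$ agree pairwise.

(b) *Induced paths $u\sim x\sim v$.* Choose $\sigma_u,\sigma_v$ agreeing with $\sigma_x$, and suppose that $\sigma_u(v)=\sigma_v(u)=w$. Then $w\sim\sigma_u(x)=\sigma_x^{-1}(u)$, so $\sigma_x(w)\sim u$. Likewise $\sigma_x(w)\sim v$. By (F1), $w\not\sim x$. So $\{x,\sigma_x(w)\}$ and $\{u,v\}$ lie in two triads at $w$ and span a 4-cycle. But by (F3) the graph between two triads is empty, a matching or a hexagon.

(c) *Triples with a common neighbour $y$.* The three triples formed by $y$ and two of the points are good by (a) and (b). By (F1), all independent triples are now covered.

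(d) *Triples $u,v,w$ with $u\sim v$ as their only edge and no common neighbour.* Let $y$ be a third point on the line through $u,v$, so that $y\not\sim w$. Since $k-3>\mu$, the vertex $y$ has a neighbour $x\not\sim w$ off this line. The triple $\{x,u,v\}$ has the common neighbour $y$, while $\{x,u,w\}$ and $\{x,v,w\}$ are independent. These three triples are good, so $\{u,v,w\}$ is good.

Now fix a rotation $\sigma_o$ about one vertex $o$, and choose every other $\sigma_u$ to agree with it. ∎

## 5. Proof of the Theorem

**Lemma 5.** *The order $\nu$ is a power of $2$.*

*Proof.* Write $x\circ y=\sigma_x(y)=\sigma_y^{-1}(x)$, so that $y\circ(x\circ y)=x$. For $x\ne y$, the conjugate $\sigma_x\sigma_y\sigma_x^{-1}$ is a rotation about $x\circ y$ that agrees with $\sigma_x$, so it equals $\sigma_{x\circ y}$. Thus $\sigma_x^{\pm1}$ preserve $\circ$. In other words, $\circ$ distributes over itself on both sides.

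Given $u,b$, put $v=u\circ b$ and $a=b\circ u$. Then $u\circ v=a$, $\ u\circ a=v\circ u=b$ and $a\circ b=u$. For every $x$, distributivity gives
$$\begin{aligned}
u\circ(x\circ b)&=u\circ(x\circ(v\circ u))=[u\circ(x\circ v)]\circ x,\\
b\circ(x\circ u)&=b\circ(x\circ(a\circ b))=[b\circ(x\circ a)]\circ x,\\
u\circ(x\circ v)&=(u\circ x)\circ a=b\circ(x\circ a).
\end{aligned}$$
Hence $u\circ(x\circ b)=b\circ(x\circ u)$, that is, $\sigma_u\sigma_b^{-1}=\sigma_b\sigma_u^{-1}$.

So the maps $\tau_u=\sigma_u\sigma_o^{-1}$, and their products $\tau_u\tau_b=\sigma_u\sigma_b^{-1}$, all square to the identity. The $\tau_u$ therefore commute and generate a 2-group. This group is transitive on the vertices, because $\tau_u(o)=\sigma_o^{-1}(u)$. ∎

Since $\nu=M^2$, the number $(2n+3)^2-17=4M$ is a power of 2. The following known fact (see [B]) then gives $n\in\{3,10\}$, which proves the Theorem.

**Lemma 6.** *If $X>0$ and $X^2-17=2^e$, then $X\in\{5,7,9,23\}$.*

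*Proof.* If $e$ is even, factoring $X^2-2^e=17$ gives $X=9$. Otherwise $X^2-2Y^2=17$ with $Y$ a power of 2. The values $Y\le32$ give $X=5,7,23$. Suppose that $64\mid Y$.

The ring $\mathbb Z[\sqrt2]$ has unique factorisation, and its units of norm 1 are $\pm\varepsilon^i$, where $\varepsilon=3+2\sqrt2$. The element
$$\alpha=(7+4\sqrt2)\varepsilon^6=248087+175424\sqrt2$$
has norm 17. So, after changing the signs of $X$ and $Y$ if necessary, $X+Y\sqrt2=\alpha\varepsilon^i$ for some $i\in\mathbb Z$. Writing $\varepsilon^i=x_i+y_i\sqrt2$, we get
$$Y=175424\,x_i+248087\,y_i.$$
As $175424=64\cdot2741$, we have $64\mid y_i$. Every $x_j$ is odd, $y_j\equiv2\pmod4$ for odd $j$, and $y_{2j}=2x_jy_j$. Hence $32\mid i$.

Modulo 257, the rule $x_{2j}=2x_j^2-1$ gives $x_1,x_2,x_4,x_8,x_{16}\equiv3,17,63,-30,0$. So $\varepsilon^{32}\equiv-1$, and $Y\equiv\pm175424\equiv\mp107$. But $2^8\equiv-1$, so the powers of 2 modulo 257 are $\pm1,\pm2,\pm4,\dots,\pm128$. This is a contradiction. ∎

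## Appendix. Condition (C) is automatic for $n\ge8$

This additional result is not needed above. It uses only Section 2 and the computation in Lemma 2.

**Proposition.** *If $n\ge8$, then $G$ satisfies (C).*

*Proof.* Fix $u$ and $v\in D(u)$. Split $Q=T_v\setminus P_v$ into two sets $P_a,P_b$, each with one point from every triangle of $T_v$, and define *vectors* $a,b$ by (1). As in Lemma 2, $|a|^2=|b|^2=n+c$ and (3) holds. By symmetry and (2), $\langle a,b\rangle=\langle a,v\rangle=c$.

Put $f=g_a+g_b$. It takes only the values 0 and 1 on $u$, $v$ and their neighbours. At every other vertex $w$, (3) gives
$$p(v,w)=n+f(w),\qquad t(v,w)=3n-(n-2)f(w),\qquad |P_w\cap Q|=2n-(n-1)f(w). \tag{4}$$
So $f$ is integral and $-n\le f\le2$. A vertex with $f=-n$ is as required by (C). Suppose there is none.

From Section 2 and the eigenvalue relation $\sum_{y\sim x}y=(n-M)x$, we obtain
$$\sum f(f-1)=4\mu,\qquad S(x):=\sum_{y\sim x}f(y)=2\mu-(\mu+n-2)f(x). \tag{5}$$

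Fix $x$ with $f(x)=-j<0$. Let $\phi_y$ be the triangle at $x$ containing $y$, and write $f(\phi)$ and $g_z(\phi)$ for sums over a triangle $\phi$. For every vertex $z$,
$$d\,z+\mu(1-g_z(x))\,x+\sum_{y\sim x}\big((n-2)g_z(y)+g_z(\phi_y)\big)\,y=0.$$
This is (1) if $z\in D(x)$, trivial if $z\sim x$, and the eigenvalue relation if $z=x$. The identity is affine in $z$, and the vertices affinely span $\mathbb R^k$, so it holds for $z=a,b$. Adding these two cases and taking the inner product with $a+b$ gives
$$B:=(n-2)\sum_{y\sim x}f(y)^2+\sum_\phi f(\phi)^2=\mu\big((j+2)^2+2n-4\big).$$
Every integer $m$ satisfies $m^2\ge m$ and $m^2\ge5m-6$. Therefore
$$\begin{aligned}
0&\le B-(n-1)S(x)=\mu\big(j^2+(5-n)j+2\big)-j(n-1)(n-2),\\
0&\le B-(n+3)S(x)+2k=\mu\big(2n-2-j(n-j)\big)-6(n-j).
\end{aligned}$$
For $n\ge8$, the first inequality excludes $j=1,2$, and the second excludes $3\le j\le n-3$. So $j\in\{n-2,n-1\}$.

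By (4), each vertex $w$ with $f(w)<0$ has $|P_w\cap Q|\ge\mu-2n+2$ and $t(v,w)\ge\mu-2(n-2)$. Two such vertices $w,w'$ have $t(w,w')\ge\mu-4(n-2)$, so $p(w,w')\le4$ by (2). Three of them would give $3(\mu-2n+2)-12\le|Q|=2\mu$, forcing $n\le6$. So $f$ is negative at no more than two vertices.

By (5), at least $2\mu-n(n-1)>\mu$ vertices have $f=2$. Each of them has $S=4-2n<-(n-1)$, so it is adjacent to two vertices where $f$ is negative. Those two vertices then have more than $\mu$ common neighbours, a contradiction. ∎

The case $n=4$ is excluded without (C) in [MT, Theorem 12]. Hence the Theorem holds without (C), except possibly for $n\in\{5,6,7\}$. These three cases, and existence for $n=10$, are not decided here.
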